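\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Embeddings into all Banach spaces of a given dimension:\\ sharp bounds and test spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
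Ostrovskii and Randrianantoanina proved that the weighted diamond $W_n$ embeds with bounded distortion into every Banach space of dimension $\exp(c(\log\log|W_n|)^2)$. We lower the dimension to the optimal order $\log|W_n|$. In fact, the least distortion of $W_n$ in any given space of dimension $d\ge\sqrt n$ is of order $2^{n/d}$.

More generally, a snowflake of a space of bounded Nagata dimension embeds well into all spaces of some dimension $O(d)$ if and only if it embeds well into one of them, and this happens exactly when its doubling dimension is $O(d)$. This answers a question of Schechtman for such snowflakes.

For general metric spaces the situation is different. Embeddability into both $\ell_2^k$ and $\ell_\infty^k$ implies embeddability into all spaces of dimension $\exp(C\log^2k)$, and we show that this bound is sharp. No bounded number of normed test spaces gives a polynomial bound.
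\end{abstract}

\tableofcontents

\section{Introduction}

The following question of G.~Schechtman was first studied by Ostrovskii and Randrianantoanina \cite{OR16}.

\begin{problem}\label{P:S}
Given large $K$ and $d$, which metric spaces embed with distortion at most $K$ into every $d$-dimensional Banach space?
\end{problem}

All Banach spaces here are real. A map $f$ from a metric space $(M,\rho)$ to a Banach space $X$ is a \emph{$K$-embedding} if, for some $h>0$,
\[h\rho(x,y)\le\|f(x)-f(y)\|\le Kh\rho(x,y)\qquad(x,y\in M).\]
The infimum of such $K$ over all $f$ is denoted by $c_X(M)$. For $0<\al<1$, the \emph{snowflake} $M^\al$ is the space $(M,\rho^\al)$. We call $M$ \emph{$\Lambda$-doubling}, where $\Lambda\ge2$, if each closed ball is covered by $\Lambda$ closed balls of half the radius.

Three groups of examples are known.

\begin{itemize}
\item[{\bf (A)}] Subsets of Euclidean spaces of dimension $O(\log d)$ \cite{Mil71}, equilateral sets of size exponential in $d$, and suitable metric compositions of these. The last class includes ultrametrics with $2^d$ points \cite{OR16}.

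\item[{\bf (B)}] The weighted diamonds $W_n$ of \cite{Ost14}, which have about $4^n$ vertices. The main result of \cite{OR16} is that they embed with bounded distortion into every Banach space of dimension $\exp(c(\log\log|W_n|)^2)$. The proof passes to a subspace with a good basis. It extends to a larger family of graphs called corals. We know of no later improvement of this bound.

\item[{\bf (C)}] Snowflakes of doubling spaces \cite{Ass83,NN12}. Naor and Ren \cite[Section 2]{NR26} recently embedded them, for $\al\le3/5$, into $X^3$, where $X$ is any space of dimension at least a multiple of $1/\al$. In these results both the dimension and the distortion depend on the doubling constant, which for $W_n$ is exponential in $n$.
\end{itemize}

Our first goal is to find the correct dimension in {\bf (B)}. In Section~\ref{S:W} we prove that, for every Banach space $X$ of dimension $d\ge\sqrt n$,
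\[\tfrac13\,2^{n/d}\le c_X(W_n)\le C\,2^{n/d},\]
where $C$ depends only on the weight parameter of $W_n$. For all $d\ge1$ the same holds with $4n/d$ in the upper bound (Theorem~\ref{T:W}). Hence dimension of order $\log|W_n|$ is sufficient for all targets and necessary for each of them. The embedding is a random sum of bump functions and needs no basis. It is described in Section~\ref{S:Random}.

In Section~\ref{S:General} we answer Problem~\ref{P:S}, up to constants, for snowflakes of spaces of bounded Nagata dimension. The condition is that the logarithm of the doubling constant be $O(d)$ (Theorem~\ref{T:Nagata}). This class contains all corals and all snowflakes of weighted graphs with an excluded minor.

In Section~\ref{S:Test} we turn to arbitrary metric spaces and ask whether Problem~\ref{P:S} can be decided by testing a few normed targets. We show that such a test can succeed only for a linear reason (Theorem~\ref{T:Test}). It follows that the quasi-polynomial bound given by the Alon--Milman theorem is sharp for nonlinear embeddings, and that no bounded family of test spaces gives a polynomial bound. The construction adapts a method from OpenAI's solution of the Lang--Plaut problem \cite{OAI26}. We do not obtain an intrinsic answer to Problem~\ref{P:S} for all metric spaces.

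\section{Random sums of bump functions}\label{S:Random}

\subsection{Three standard lemmas}

A set is \emph{$r$-separated} if its distinct points are at distance at least $r$.

\begin{lemma}\label{L:vol}
An $h$-separated set of diameter at most $Kh$, $K\ge1$, in a $d$-dimensional Banach space has at most $(3K)^d$ points.
\end{lemma}

\begin{proof}
The open balls of radius $h/2$ about its points are disjoint and lie in a ball of radius $Kh+h/2$. Compare volumes.
\end{proof}

Let $\Gamma$ be a graph whose edges $ab$ have lengths $\ell(ab)>0$. A map $u$ from its vertices to $X$ is a \emph{$D$-realization} if
\[\ell(ab)\le\|u(a)-u(b)\|\le D\ell(ab)\qquad\text{for every edge }ab.\]
Nothing is required of nonadjacent pairs.

\begin{lemma}\label{L:comp}
Let $\dim X<\infty$ and let $\Gamma$ be connected. If every finite connected subgraph of $\Gamma$ has a $D$-realization in $X$, then so does $\Gamma$. In particular, a metric space $D$-embeds into $X$ if all its finite subsets do.
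\end{lemma}

\begin{proof}
Fix a vertex $o$. For each vertex $a$ fix a path from $o$ to $a$, and let $\ell_a$ be its length. The product of the balls $\{z\in X:\|z\|\le D\ell_a\}$ is compact, and each edge imposes a closed condition on it. Any finitely many conditions can be met: realize a finite subgraph containing these edges and the chosen paths to their ends, with $u(o)=0$.
\end{proof}

The next lemma is a case of the lopsided Lov\'asz local lemma \cite{ES91}.

\begin{lemma}\label{L:LLL}
Let $(v_i)$ be independent random vectors and let $\mathcal E$ be a finite family of events. Suppose that each $E\in\mathcal E$ is determined by $(v_i)_{i\in I(E)}$, and that for some $i(E)\in I(E)$ we have $\Prob(E\mid v_l,\ l\ne i(E))\le p$ almost surely. Suppose also that each index belongs to $I(E)$ for at most $\Delta$ events, where $\Delta\ge1$ and $4p\Delta\le1$. Then with positive probability no event of $\mathcal E$ occurs.
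\end{lemma}

\begin{proof}
For $\mathcal S\subset\mathcal E$, let $\overline{\mathcal S}$ be the event that no member of $\mathcal S$ occurs. We show by induction on $|\mathcal S|$ that $\Prob(\overline{\mathcal S})>0$ and that $\Prob(E\mid\overline{\mathcal S})\le2p$ for all $E$. The first claim follows from the previous step, since $2p<1$.

For the second, let $\mathcal S_1=\{F\in\mathcal S:i(E)\in I(F)\}$ and $\mathcal S_2=\mathcal S\setminus\mathcal S_1$. The hypothesis gives $\Prob(E\mid\overline{\mathcal S_2})\le p$. The induction hypothesis gives $\Prob(\overline{\mathcal S_1}\mid\overline{\mathcal S_2})\ge1-2p\Delta\ge\frac12$. The probability $\Prob(E\mid\overline{\mathcal S})$ is at most the quotient of these two.
\end{proof}

\subsection{The embedding}

Sums of bump functions over all scales go back to Assouad \cite{Ass83}, and the local lemma is used with them in \cite{ABN08,NN12}. Random vectors from the unit ball of an arbitrary target appear in \cite{NR26}. The point of the version below is that the distortion depends on the size of $M$ only through a power with exponent of order $1/d$.

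\begin{definition}\label{D:sys}
Let $(M,\rho)$ be a finite metric space and $b\ge1$. A \emph{$b$-system} is a finite family of functions $\f_i:M\to[0,1]$, with scales $r_i\in\{2^j:j\in\Z\}$, such that:
\begin{itemize}
\item[(S1)] for all $j\in\Z$ and $x,y\in M$,
\[\sum_{i:\,r_i=2^j}|\f_i(x)-\f_i(y)|\le b\min\{1,2^{-j}\rho(x,y)\};\]
\item[(S2)] for all $x\ne y$ there is $i$ with $\rho(x,y)/b\le r_i\le b\rho(x,y)$ and $|\f_i(x)-\f_i(y)|\ge\frac12$.
\end{itemize}
\end{definition}

Let $A,s\ge1$. A metric space is \emph{$(A,s)$-homogeneous} if, whenever $R\ge r>0$, each $r$-separated set of diameter at most $R$ has at most $A(R/r)^s$ points. For $0<\al<1$ we write throughout
\[\theta=\min\{\al,1-\al\},\qquad \be=8/\theta\ge16.\]

\begin{theorem}\label{T:Sys}
Let $M$ have a $b$-system, let $\dim X=d$, and put
\[H=b\left(\frac1{1-2^{-\al}}+\frac1{1-2^{\al-1}}\right).\]

{\bf (i)} We have $c_X(M^\al)\le2bH|M|^{2/d}$.

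{\bf (ii)} Suppose that $M$ is $(A,s)$-homogeneous. Suppose also that, for some $A'\ge1$, all $i$ and all $0<r\le r_i$, each $r$-separated subset of $\{\f_i\neq0\}$ has at most $A'(r_i/r)^s$ points. If $d\ge\be s$, then
\[c_X(M^\al)\le(40bH)^2(AA')^{1/(d-\be s/2)}.\]
\end{theorem}

\begin{proof}
Let $v_i$ be independent and uniformly distributed in the unit ball of $X$, and put
\[f(x)=\sum_ir_i^\al\f_i(x)v_i.\]
Fix $x\neq y$ and write $\rho=\rho(x,y)$. Summing two geometric series in (S1) gives
\begin{equation}\label{E:up}
\|f(x)-f(y)\|\le H\rho^\al.
\end{equation}
For $t\ge b$, let $f_t(x,y)$ be the part of the sum for $f(x)-f(y)$ that comes from the indices with $\rho/t\le r_i\le t\rho$. The tails of the same series give
\begin{equation}\label{E:tail}
\|f(x)-f(y)-f_t(x,y)\|\le Ht^{-\theta}\rho^\al.
\end{equation}

Let $i$ be the index provided by (S2). In both $f(x)-f(y)$ and $f_t(x,y)$, the coefficient $a$ of $v_i$ satisfies $|a|\ge\rho^\al/(2b)$. By comparison of volumes, for every $z\in X$ and $\eta>0$,
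\begin{equation}\label{E:ball}
\Prob(\|av_i+z\|\le\eta\rho^\al)\le(2b\eta)^d.
\end{equation}

{\bf (i)} Take $2b\eta=|M|^{-2/d}$. By \eqref{E:ball} and the union bound, with positive probability $\|f(x)-f(y)\|>\eta\rho(x,y)^\al$ for all pairs. Together with \eqref{E:up}, this proves (i).

{\bf (ii)} Let $\tau$ be the asserted bound, and put $t=\tau^{1/\theta}$ and $\eta=10H/\tau$. Note that $t\ge1600b$. For $j\in\Z$, let $\mathcal N_j$ be a maximal $2^j/t$-separated subset of $M$. For each $j$ and each pair $\{x,y\}\subset\mathcal N_j$ with $2^{j-1}\le\rho(x,y)\le2^{j+2}$, consider the event
\[\|f_t(x,y)\|\le\eta\rho(x,y)^\al.\]
There are finitely many such events. By \eqref{E:ball}, the first hypothesis of Lemma~\ref{L:LLL} holds with $p=(20bH/\tau)^d$.

We count the events that involve a given $v_i$. For these, $r_i/(4t)\le2^j\le2tr_i$, which leaves at most $t$ values of $j$. One point of the pair lies in $\{\f_i\ne0\}$. Since $\mathcal N_j$ is $r_i/(4t^2)$-separated, there are at most $A'(4t^2)^s$ choices for this point. There are then at most $A(8t)^s$ choices for the other point. So we may take
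\[\Delta=AA'(32t^4)^s=32^sAA'\tau^{\be s/2}.\]
Since $2(d-\be s/2)\ge d\ge16s$, we obtain
\[4p\Delta=4\cdot32^s(20bH)^d(40bH)^{-2(d-\be s/2)}\le4\cdot32^s\,2^{-d}\le1.\]
Fix vectors $v_i$ for which none of the events occurs.

Let $x\ne y$ and $2^j\le\rho=\rho(x,y)<2^{j+1}$. Choose $x',y'\in\mathcal N_j$ within $2^j/t$ of $x$ and $y$. Then $\rho/2\le\rho(x',y')\le2^{j+2}$, so $\{x',y'\}$ is one of the pairs above. By \eqref{E:tail},
\[\|f(x')-f(y')\|\ge\frac{9H}{\tau}\rho(x',y')^\al\ge\frac{4H}\tau\rho^\al.\]
By \eqref{E:up}, each of $\|f(x)-f(x')\|$ and $\|f(y)-f(y')\|$ is at most $H(\rho/t)^\al\le H\rho^\al/\tau$. Hence $\|f(x)-f(y)\|\ge H\rho^\al/\tau$, and $f$ is a $\tau$-embedding of $M^\al$.
\end{proof}

\section{Weighted diamond graphs}\label{S:W}

Fix $\la\in(\frac12,1)$ and define $\al$ by $\la=2^{-\al}$. In the notation of \cite{OR16}, $\la=\frac12+\ep$.

\begin{definition}[\cite{Ost14,OR16}]\label{D:coral}
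The graph $G_0$ is a single edge. This edge and its $N_0=2$ ends have \emph{generation} $0$. To obtain $G_k$ from $G_{k-1}$, add $N_k\ge1$ vertices of generation $k$. Join each of them, by edges of generation $k$, either to one vertex of $G_{k-1}$ or to both ends of an edge of generation $k-1$. Edges of generation $k$ have length $\la^k$. Any graph $G_n$ obtained in this way, with its shortest path metric $d_G$, is called a \emph{coral}.

The \emph{weighted diamond} $W_n$ is the coral in which, at step $k$, exactly two new vertices are joined to both ends of each edge of generation $k-1$, and no others are added. Its edges of generation $k$ form the \emph{diamond} $D_k$.
\end{definition}

We have $|W_n|=2+\frac23(4^n-1)$, which is at most $4^n$ for $n\ge1$.

\begin{theorem}\label{T:W}
There is $C=C(\la)$ such that the following hold for all $n,d\ge1$ and every $d$-dimensional Banach space $X$.
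\begin{itemize}
\item[{\bf (i)}] $\frac13\,2^{n/d}\le c_X(W_n)\le C\,2^{4n/d}$.
\item[{\bf (ii)}] If $d\ge2\be$, then $c_X(W_n)\le C\,2^{n/(d-\be)}$.
\item[{\bf (iii)}] If $d\ge\sqrt n$, then $c_X(W_n)\le C\,2^{n/d}$.
\end{itemize}
\end{theorem}

In particular, $W_n$ embeds with uniformly bounded distortion into every Banach space of dimension at least $\log_2|W_n|$. The rest of this section contains the proof.

\subsection{Corals are snowflakes}

Let $\rho$ be the shortest path metric on a coral $G_n$ when edges of generation $k$ are given length $2^{-k}$. For $W_n$, the following lemma is proved in \cite[Section 3.1]{OR16} with another constant.

\begin{lemma}\label{L:snow}
On every coral, $\rho^\al\le d_G\le\frac8{1-\la}\rho^\al$.
\end{lemma}

\begin{proof}
The first inequality holds on edges, and it extends to all pairs because $\rho^\al$ is a metric.

For the second, note that each vertex $x$ is joined to a vertex $x'$ of $G_k$ by a path whose edges have distinct generations, all greater than $k$. Thus
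\begin{equation}\label{E:anc}
\rho(x,x')<2^{-k},\qquad d_G(x,x')\le\frac{\la^{k+1}}{1-\la}.
\end{equation}
The case $k=0$ gives $\diam(G_n,d_G)\le2/(1-\la)$, which suffices when $\rho(x,y)>\frac12$.

Now let $2^{-k-1}<\rho(x,y)\le2^{-k}$, where $1\le k\le n$. Then $\rho(x',y')<3\cdot2^{-k}$. Adding a leaf, or a two-edge path parallel to an edge of the same length, creates no shortcut. So $\rho(x',y')$ is attained by a path in $G_k$. This path has at most two edges, each of generation at least $k-1$. Therefore
\[d_G(x,y)\le2\la^{k-1}+\frac{2\la^{k+1}}{1-\la}\le\frac{2\la^{k-1}}{1-\la}\le\frac8{1-\la}\rho(x,y)^\al.\qedhere\]
\end{proof}

\subsection{Bump functions on diamonds}

On $W_n$, the metric $\rho$ is that of $D_n$ with edges of length $2^{-n}$. Each edge $uv$ of $D_k$ develops into a copy of $D_{n-k}$, which we call the \emph{$k$-subdiamond} with ends $u,v$. The following facts are immediate from the construction.

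The $k$-subdiamonds cover $D_n$, and a path can leave one only through an end. Each point $x$ of such a subdiamond satisfies $\rho(x,u)+\rho(x,v)=2^{-k}$, so the subdiamond has diameter $2^{-k}$. The vertices of $D_k$ are $2^{-k}$-separated and have degree at most $2^k$ in $D_k$.

\begin{lemma}\label{L:count}
For $0<r\le2^{-k}$, an $r$-separated subset of a $k$-subdiamond has at most $4(2^{-k}/r)^2$ points. The space $(D_n,\rho)$ is $(2^{n+5},2)$-homogeneous.
\end{lemma}

\begin{proof}
Let $j$ be the least integer with $2^{-k-j}<r$, so that $4^j\le4(2^{-k}/r)^2$. If $k+j\le n$, the subdiamond is a union of $4^j$ sets of diameter less than $r$. Otherwise it has at most $4^j$ points. This proves the first claim.

Let $S$ be $r$-separated with $2^{-k-1}<\diam S\le2^{-k}$, where $0\le k\le n$. Take a $k$-subdiamond that meets $S$, with ends $u,v$. Every point of $S$ lies in this subdiamond or within $2^{-k}$ of $u$ or $v$. So it lies in a $k$-subdiamond with end $u$ or $v$. There are at most $2^{k+1}$ of these, and hence $|S|\le2^{k+1}\cdot4\,(2\diam S/r)^2$.
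\end{proof}

For a vertex $w$ of generation $g$, put
\[r_w=2^{-g},\qquad\f_w(x)=\max\{0,1-\rho(x,w)/r_w\}.\]

\begin{lemma}\label{L:Wsys}
The functions $\f_w$ form a $4$-system on $(D_n,\rho)$.
\end{lemma}

\begin{proof}
Suppose that $x$ lies in the $g$-subdiamond with ends $u,v$ and that $w$ has generation $g$. Then $\f_w(x)\ne0$ only if $w\in\{u,v\}$. So each sum in (S1) has at most four nonzero terms, and (S1) follows.

To check (S2), let $\rho=\rho(x,y)>0$ and choose the integer $m\ge1$ with $\rho/4<2^{-m}\le\rho/2$. There are vertices $x',y'$ of generation at most $m$ within $2^{-m-1}$ of $x,y$, respectively. They are distinct. By symmetry we may assume that the generation $g$ of $w=x'$ is at least that of $y'$. Then
\[\rho/4<2^{-g}\le\rho(x',y')\le2\rho,\]
so the scale $r_w$ is admissible.

If $g=m$, then $\f_w(x)\ge\frac12$, and $\f_w(y)=0$ because $\rho(w,y)\ge\rho-2^{-m-1}\ge2^{-m}$. If $g<m$, then $\f_w(x')=1$, $\f_w(y')=0$, and $\f_w$ is $2^g$-Lipschitz. Hence $\f_w(x)\ge\frac34$ and $\f_w(y)\le\frac14$.
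\end{proof}

\begin{proof}[Proof of Theorem \ref{T:W}]
The lower bound is the one observed in \cite{OR16}. An end of the initial edge has $2^n$ neighbors in $D_n$, and their mutual distances in $W_n$ all equal $2\la^n$. Lemma~\ref{L:vol} gives $c_X(W_n)\ge\frac132^{n/d}$.

For the upper bounds, Lemma~\ref{L:snow} allows us to replace $W_n$ by $(D_n,\rho)^\al$. Lemma~\ref{L:Wsys} and Theorem~\ref{T:Sys}(i) complete the proof of (i).

A vertex $w$ of generation $g$ has degree at most $2$ in $D_g$. Hence $\{\f_w\ne0\}$ is covered by two $g$-subdiamonds. By Lemma~\ref{L:count}, Theorem~\ref{T:Sys}(ii) applies with $A=2^{n+5}$, $A'=8$ and $s=2$. This gives (ii).

If $d\ge\max\{\sqrt n,2\be\}$, then
\[\frac n{d-\be}-\frac nd\le\frac{2\be n}{d^2}\le2\be,\]
so (iii) follows from (ii). If $\sqrt n\le d<2\be$, then $n<4\be^2$, and (iii) follows from (i).
\end{proof}

\section{More general examples}\label{S:General}

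We now replace the diamond structure by a covering property. A metric space has \emph{Nagata dimension at most $\nu$ with constant $\gamma$} if for every $r>0$ it has a cover $\mathcal U_0\cup\dots\cup\mathcal U_\nu$ by sets of diameter at most $\gamma r$, in which distinct members of any one $\mathcal U_l$ are at distance at least $r$. See \cite{LS05} for equivalent definitions.

\begin{theorem}\label{T:Nagata}
Let $0<\al<1$, and let $M$ have Nagata dimension at most $\nu$ with constant $\gamma$. There is $C=C(\al,\nu,\gamma)$ such that the following hold for every $d$-dimensional Banach space $X$.
\begin{itemize}
\item[{\bf (i)}] If $M$ is finite, then $c_X(M^\al)\le C|M|^{2/d}$.
\item[{\bf (ii)}] If $M$ is $\Lambda$-doubling and $d\ge\be\log_2\Lambda$, then $c_X(M^\al)\le C$.
\item[{\bf (iii)}] Suppose that $M^\al$ $K$-embeds into some $k$-dimensional Banach space, $k\ge1$. Then $M$ is $(12K)^k$-doubling, and $c_X(M^\al)\le CK^{4k/d}$ whenever $d\ge\be k$.
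\end{itemize}
\end{theorem}

Thus, in this class, the condition $\log\Lambda=O(d)$ is necessary for a good embedding into a single space of dimension $O(d)$. It is also sufficient for good embeddings into all spaces of a suitable dimension $O(d)$.

\begin{proof}
First let $M$ be finite. We use the usual bump functions of a Nagata cover; compare \cite{LS05} and \cite[Lemma 4.13]{Gar24}. For $r=2^j$ and each member $U$ of the cover at scale $r$, put
\[r_U=r,\qquad\f_U(x)=\max\{0,1-2\rho(x,U)/r\}.\]
Within one family $\mathcal U_l$ these functions have disjoint supports. So (S1) holds with $b=4(\nu+1)$.

Given $x\ne y$, choose $r=2^j$ with $(\gamma+1)r\le\rho(x,y)<2(\gamma+1)r$, and choose $U\ni x$ at this scale. Then $\f_U(x)=1$ and $\f_U(y)=0$. Keeping only the finitely many scales used here, we obtain a $b$-system with $b=\max\{4(\nu+1),2(\gamma+1)\}$. Part (i) now follows from Theorem~\ref{T:Sys}(i).

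The set $\{\f_U\ne0\}$ has diameter at most $(\gamma+1)r_U$. So if $M$ is $(A,s)$-homogeneous, Theorem~\ref{T:Sys}(ii) applies with $A'=(\gamma+1)^sA$ and gives
\begin{equation}\label{E:hom}
c_X(M^\al)\le C'(\al,\nu,\gamma)\,A^{4/d}\qquad\text{for }d\ge\be s.
\end{equation}
Both hypotheses on $M$ pass to subsets. By Lemma~\ref{L:comp}, \eqref{E:hom} therefore holds for infinite $M$ too.

Let $M$ be $\Lambda$-doubling. A ball of radius $R\ge r$ is covered by $\Lambda^q$ balls of radius less than $r/2$, where $q=\lfloor\log_2(R/r)\rfloor+2$. So $M$ is $(\Lambda^2,\log_2\Lambda)$-homogeneous, and \eqref{E:hom} gives (ii).

Under the hypothesis of (iii), Lemma~\ref{L:vol} shows that $M$ is $((3K)^k,k)$-homogeneous. A maximal $R/2$-separated subset of a ball of radius $R$ then has at most $(12K)^k$ points, which is the doubling bound. The distortion bound follows from \eqref{E:hom}.
\end{proof}

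Liu \cite{Liu23} proved that for each graph $F$ there is $\gamma(F)$ such that every finite connected weighted graph with no $F$-minor has Nagata dimension at most $2$ with constant $\gamma(F)$. Hence part (i) has the following consequence.

\begin{corollary}\label{C:minor}
Let $M$ be an $N$-point subset, $N\ge2$, of a finite connected weighted graph with no $F$-minor. Then $M^\al$ embeds into every Banach space of dimension at least $\log_2N$, with distortion bounded in terms of $F$ and $\al$.
\end{corollary}

The embedding of corals in \cite[Section 4]{OR16} requires a basic sequence of length of order $\sum_k\log(N_k+1)$ with bounded basis constant. We can remove the basis and replace the sum by the maximum.

\begin{corollary}\label{C:coral}
Let $G_n$ be a coral and $N=\max_kN_k$. If $\dim X=d\ge\be$, then $c_X(G_n)\le C(\la)N^{4/d}$.
\end{corollary}

\begin{proof}
A coral has treewidth at most $2$, so it has no $K_4$-minor. By Lemma~\ref{L:snow} and \eqref{E:hom}, it suffices to show that $(G_n,\rho)$ is $(5N,1)$-homogeneous.

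Let $S$ be $r$-separated with diameter at most $R$, where $R\ge r$. Let $k\ge0$ be the least integer with $2^{-k}\le r/2$. By \eqref{E:anc}, the map $x\mapsto x'$ sends $S$ injectively to a set of vertices of generation at most $k$, and this set has diameter less than $2R$. (If $k\ge n$, take $x'=x$.)

The vertices of $G_l$ are $2^{-l}$-separated. So the generations $l$ with $2^{-l}\ge2R$ together contribute at most one point. At most $4+\log_2(R/r)\le4R/r$ generations remain. Hence $|S|\le5NR/r$.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{T:Nagata} can be omitted. Without the bound on the Nagata dimension, snowflakes of nets in Euclidean spheres are counterexamples, by \cite[Theorem 1]{NR26}. For $\al=1$, part (iii) fails even if $\be k$ is replaced by a polynomial in $k$. This follows from Corollary~\ref{C:two} below, since the doubling constant bounds the Nagata dimension and its constant \cite{LS05}.
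\end{remark}

\section{Test spaces for general metric spaces}\label{S:Test}

By Theorem~\ref{T:Nagata}(iii), a single target decides Problem~\ref{P:S} for the snowflakes considered so far. For a general metric space one may try several targets $Y_1,\dots,Y_m$. If $X$ contains a linear copy of some $Y_i$, then every metric space that embeds into all the $Y_i$ embeds into $X$. We prove a converse.

\begin{theorem}\label{T:Test}
Let $X,Y_1,\dots,Y_m$ be finite-dimensional Banach spaces with $\dim Y_i\ge2$, and let $D\ge1$. Suppose that no $Y_i$ is $mD$-isomorphic to a subspace of $X$. Then there is a finite $9^4$-doubling metric space that $2$-embeds into $\ell_\infty^4\oplus_\infty Y_i$ for every $i$, but does not $D$-embed into $X$.
\end{theorem}

We first derive two consequences.

\subsection{Sharpness of the quasi-polynomial bound}

Alon and Milman \cite{AM83} proved that, for an absolute constant $C$ and all $k\ge2$, every Banach space of dimension at least $\exp(C\ln^2k)$ has a subspace $2$-isomorphic to $\ell_2^k$ or to $\ell_\infty^k$. So a metric space that $K$-embeds into both $\ell_2^k$ and $\ell_\infty^k$ also $2K$-embeds into every space of that dimension. For $k$ of order $\log|W_n|$, this is the dimension in {\bf (B)}. Theorem~\ref{T:W} improves it for diamonds, but in general it cannot be improved.

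\begin{corollary}\label{C:two}
For every $D\ge1$ and all sufficiently large $k$, there is a finite $9^4$-doubling metric space that $5$-embeds into both $\ell_2^k$ and $\ell_\infty^k$, but does not $D$-embed into some Banach space of dimension at least $\exp\big(\ln^2k/(5\ln3D)\big)$.
\end{corollary}

No other bounded family of test spaces gives a polynomial bound.

\begin{corollary}\label{C:finite}
Fix $m,D\ge1$ and $0<\tau\le1$, and let $n$ be sufficiently large. For any Banach spaces $Y_1,\dots,Y_m$ of dimension at least $n^\tau$, there is a finite $9^4$-doubling metric space that $50$-embeds into each $Y_i$, but does not $D$-embed into some $n$-dimensional Banach space.
\end{corollary}

The restriction on dimension is natural. By Lemma~\ref{L:vol}, a test space of much smaller dimension rejects equilateral sets that embed into all spaces of dimension $n^\tau$.

We use two classical estimates. Let $2\le p<\infty$, and let $T:Y\to\ell_p^n$ be linear with $\|y\|\le\|Ty\|_p\le K\|y\|$. Then
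\begin{equation}\label{E:lin}
k^{1/p}\le K\ \text{ if }Y=\ell_\infty^k,\qquad k\le pK^2n^{2/p}\ \text{ if }Y=\ell_2^k.
\end{equation}
Indeed, let $\xi$ be a vector of independent random signs. In the first case,
\[k\le\sum_i\|Te_i\|_p^p\le\E\|T\xi\|_p^p\le K^p.\]
In the second case the rows of $T$ have Euclidean norm at most $K$. Khintchine's inequality then gives $k^{p/2}\le\E\|T\xi\|_p^p\le n(\sqrt p\,K)^p$.

\begin{proof}[Proof of Corollary \ref{C:two}]
Put $h=k-4$, $p=\ln h/\ln3D$ and $n=\lfloor h^{p/4}\rfloor$. For large $k$ we have $p\ge2$, $h^{1/p}>2D$ and $h>4pD^2n^{2/p}$. By \eqref{E:lin}, neither $\ell_2^h$ nor $\ell_\infty^h$ is $2D$-isomorphic to a subspace of $\ell_p^n$. Apply Theorem~\ref{T:Test}, and note that $\ell_\infty^4\oplus_\infty\ell_2^h$ is $\sqrt5$-isomorphic to $\ell_2^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:finite}]
We may assume that $\dim Y_i=k=\lceil n^\tau\rceil$. By Auerbach's lemma, $Y_i$ has four unit vectors with biorthogonal functionals of norm one. Let $Y_i'$ be the common kernel of these functionals. Then $Y_i$ is $25$-isomorphic to $\ell_\infty^4\oplus_\infty Y_i'$.

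Suppose that the conclusion fails, and put $p_l=2(2/\tau)^l$ for $l=0,\dots,m$. By Theorem~\ref{T:Test}, each $\ell_{p_l}^n$ contains an $mD$-isomorphic copy of some $Y_i'$. Two of these spaces, say $\ell_p^n$ and $\ell_q^n$ with $p/q\le\tau/2$, contain copies of the same $Y_i'$.

By \cite{FLM77}, every $h$-dimensional subspace of $\ell_p$, $2\le p<\infty$, has a subspace of dimension at least $c_ph^{2/p}$ that is $2$-isomorphic to a Euclidean space. Transferring such a subspace to $\ell_q^n$ and using \eqref{E:lin}, we get
\[c_p(k-4)^{2/p}\le4q(mD)^4n^{2/q}.\]
Thus $k-4\le C(m,D,\tau)\,n^{\tau/2}$, which is false for large $n$.
\end{proof}

\subsection{Reduction to realizations of graphs}

The next proposition turns conditions on selected pairs of points into a metric space. The same space serves for all ways of satisfying the conditions.

\begin{proposition}\label{P:Z}
Let $G$ be a finite connected graph with positive edge lengths that has a $1$-realization in some Banach space. There is a metric space $Z$ with the following properties.
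\begin{itemize}
\item[{\bf (a)}] If $G$ has a $1$-realization in $Y$, then $Z$ $2$-embeds into $\ell_\infty^4\oplus_\infty Y$.
\item[{\bf (b)}] Every subset of $Z$ is $9^4$-doubling.
\item[{\bf (c)}] If $\dim X<\infty$ and $Z$ $D$-embeds into $X$, then $G$ has a $D$-realization in $X$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:Test}]
Let $Y=Y_1\oplus_\infty\dots\oplus_\infty Y_m$. Call $y=(y_i)\in Y$ \emph{balanced} if all $\|y_i\|$ are equal. Let $\Gamma$ be the graph on $Y$ in which distinct points with balanced difference are joined by an edge, whose length is their distance. The $i$th coordinate projection is a $1$-realization of $\Gamma$ in $Y_i$.

Every $y\in Y$ of norm $2t>0$ is a sum of two balanced vectors of norm $t$. Indeed, the sphere of radius $t$ in $Y_i$ is connected. On it, the function $z\mapsto\|y_i-z\|$ takes the values $|\,\|y_i\|-t\,|\le t$ and $\|y_i\|+t\ge t$, so it takes the value $t$. In particular, $\Gamma$ is connected.

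Suppose that $u$ is a $D$-realization of $\Gamma$ in $X$. By the preceding paragraph, $u$ is $D$-Lipschitz on $Y$. By Rademacher's theorem it has a derivative $T$ at some point. Then $\|T\|\le D$, and $\|Ty\|\ge1$ for every balanced unit vector $y$. Let $y_i$ minimize $\|Ty_i\|$ over the unit sphere of $Y_i$. Then
\[1\le\|T(y_1+\dots+y_m)\|\le\sum_i\|Ty_i\|,\]
so $\|Ty_i\|\ge1/m$ for some $i$. The restriction of $T$ to this $Y_i$ is an $mD$-isomorphism onto its image, contrary to the hypothesis.

By Lemma~\ref{L:comp}, some finite connected subgraph $G$ of $\Gamma$ has no $D$-realization in $X$. The space $Z$ of Proposition~\ref{P:Z} then does not $D$-embed into $X$. By Lemma~\ref{L:comp} again, neither does some finite subset of $Z$. This subset has the required properties.
\end{proof}

It remains to prove Proposition~\ref{P:Z}. Three ideas come from \cite{OAI26}: sheets displaced over periodic colored regions, recurring aspect ratios, and a lexicographically extremal derivative. In that paper the regions are strips in the plane, every two colors cross, and the outcome is a packing contradiction. Here the regions are tubes in $\R^3$, arranged so that two colors meet only when they are adjacent in $G$. This is what makes the metric essentially independent of the realization.

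\subsection{The space $Z$}

We may assume that $G=(V,E)$ has an edge and, after scaling, that its total length is at most $\frac12$. Let $\ell_0$ be the least edge length. Label the vertices by $1,\dots,|V|$ and the edges by $1,\dots,|E|$, and put $L=1+\max\{|V|,|E|\}$.

Consider the following \emph{basic lines} in $\R^3$, parametrized by $t$:
\begin{itemize}
\item $(t,0,a)$, of color $a$, for each vertex $a$;
\item $(e,t,a)$, of color $a$, for each edge $e$ and each end $a$ of $e$;
\item $(e,1,t)$, colored by the smaller end of $e$, for each edge $e$.
\end{itemize}
Add all their translates by $L\Z^3$, with the same colors. Each of these lines $\mathsf l$ gives an open \emph{tube} $2\mathsf l+(0,1)^3$. Let $\Omega_a$ be the union of the tubes of color $a$. We use the $\ell_\infty$ norm on $\R^3$.

Disjoint lines give tubes at distance at least $1$. Lines of the first and third kinds never meet, and lines that do meet have equal or adjacent colors. Hence:
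\begin{itemize}
\item[$(*)$] A set of diameter less than $1$ meets at most two of the sets $\Omega_a$. If it meets $\Omega_a$ and $\Omega_b$ with $a\ne b$, then $ab\in E$.
\end{itemize}

Let $(\Theta_j)_{j\ge1}$ be a sequence in which every diagonal $3\times3$ matrix with positive integer diagonal entries occurs infinitely often, and no other matrix occurs. Put $r_j=(\ell_0/10)^j$. For a finitely supported sequence $\sigma=(\sigma_j)$ in $V\cup\{0\}$, define the open set
\[O_\sigma=\bigcap_{j:\,\sigma_j\ne0}r_j\Theta_j\Omega_{\sigma_j},\]
where the empty intersection is $\R^3$. Let $Z=\{(p,\sigma):p\in O_\sigma\}$.

Let $y:V\to Y$ be a $1$-realization, translated so that it vanishes at some vertex. Put $\hat y(0)=0$ and $\hat y(a)=(1,y(a))\in\R\oplus_\infty Y$, and define
\[J_y(p,\sigma)=\Big(p,\sum_jr_j\hat y(\sigma_j)\Big)\in\ell_\infty^4\oplus_\infty Y.\]
Note that $\|\hat y(a)\|=1$ and $\|\hat y(a)-\hat y(b)\|\le\frac12$ for $a,b\in V$.

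For points $z=(p,\sigma)$ and $z'=(p',\sigma')$ of $Z$ with $\sigma=\sigma'$, put $\Psi(z,z')=\|p-p'\|$. If $\sigma$ and $\sigma'$ first differ at $j$, put $\Psi(z,z')=\max\{\|p-p'\|,r_j\omega\}$, where
\[\omega=\begin{cases}1&\text{if }\sigma_j=0\text{ or }\sigma_j'=0,\\ \ell(\sigma_j\sigma_j')&\text{if }\sigma_j\sigma_j'\in E,\\0&\text{otherwise.}\end{cases}\]
The levels after $j$ contribute at most $r_j\ell_0/9$ to $\|J_yz-J_yz'\|$. In the third case, $(*)$ gives $\|p-p'\|\ge r_j$, which exceeds the contribution of all levels together. In all cases,
\begin{equation}\label{E:Psi}
\tfrac89\Psi(z,z')\le\|J_yz-J_yz'\|\le\tfrac{10}9\Psi(z,z').
\end{equation}
Give $Z$ the metric induced by $J_y$ for one fixed realization $y$. Since $\Psi$ does not depend on $y$, and $(10/8)^2<2$, part (a) follows.

\begin{proof}[Proof of Proposition \ref{P:Z}(b)]
Let $S\subset Z$ have diameter at most $2R$. Points whose sequences first differ at $j$ have $\Psi\ge r_j\ell_0$. By \eqref{E:Psi}, all points of $S$ therefore agree at the levels with $r_j\ell_0>3R$.

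At most two levels satisfy $R/4\le r_j\le3R/\ell_0$. Cover the projection of $S$ to $\R^3$ by $9^3$ cubes of side $2R/9$. By $(*)$, over one such cube $\sigma_j$ takes at most three values at each of these two levels. So $S$ splits into at most $9^4$ parts, in each of which $p$ stays in one cube and $\sigma_j$ is fixed whenever $r_j\ge R/4$. Each part has diameter at most $R/2$, which proves (b).
\end{proof}

\subsection{Recovering a realization from an embedding}

The following lemma is a three-coordinate form of the extremal argument in \cite{OAI26}.

\begin{lemma}\label{L:lex}
Let $\dim X<\infty$ and let $\mathcal T\subset X^3$ be nonempty and compact. There are $T\in\mathcal T$ and a function $\delta:(0,\infty)\to(0,\infty)$ with the following property. If $i\in\{1,2,3\}$ and a $\mathcal T$-valued random vector $S$ satisfies $\|\E S_l-T_l\|\le\delta(\ep)$ for all $l\le i$, then $\E\|S_i-T_i\|\le\ep$.
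\end{lemma}

\begin{proof}
Fix a Euclidean norm $|\cdot|$ on $X$, and let $T$ maximize $(|T_1|,|T_2|,|T_3|)$ over $\mathcal T$ in the lexicographic order. Suppose that no value $\delta(\ep)$ works for some $\ep$ and $i$. A weak limit of distributions then gives $S$ with $\E S_l=T_l$ for $l\le i$ and $\E\|S_i-T_i\|\ge\ep$.

However, $\E|S_1-T_1|^2=\E|S_1|^2-|T_1|^2\le0$, so $S_1=T_1$ almost surely. Then $|S_2|\le|T_2|$ almost surely. Repeating the argument up to the index $i$ gives $S_i=T_i$ almost surely, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Z}(c)]
Let $f:Z\to X$ be noncontracting and $D$-Lipschitz. Each map $F_\sigma(p)=f(p,\sigma)$ is $D$-Lipschitz on $O_\sigma$, so it is differentiable almost everywhere. We identify a linear map $\R^3\to X$ with the triple of its columns. Let $\mathcal T$ be the closure of the set of all derivatives of all the maps $F_\sigma$. Take $T$ and $\delta$ from Lemma~\ref{L:lex}. Fix $\ep>0$ and put $B=D+1$.

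\emph{Step 1: choice of a sheet and a level.} Put $w_3=1$. Choose positive integers $w_2$, $w_1$ and $N$, in this order, so that
\begin{equation}\label{E:w}
\frac{2B}{w_l}\le\delta\Big(\frac\ep{w_i}\Big)\quad(l<i),\qquad\frac{2B}N\le\delta\Big(\frac\ep{w_i}\Big)\quad(i=1,2,3).
\end{equation}
Let $\Theta=\operatorname{diag}(w_1,w_2,w_3)$ and $Q=(0,2LN)^3$. Choose $\sigma$ and a point $p_0$ of differentiability of $F_\sigma$ such that $\|(F_\sigma'(p_0)-T)q\|\le\frac12$ for $q\in\Theta Q$.

For each $j$ with $\Theta_j=\Theta$, let $p_j$ be a point of the lattice $2Lr_j\Theta\Z^3$ nearest to $p_0$. Take such a $j$ that is large and lies beyond the support of $\sigma$. Then $p_j+r_j\Theta\overline Q\subset O_\sigma$, and by differentiability at $p_0$,
\begin{equation}\label{E:aff}
\|F_\sigma(p_j+r_jq)-F_\sigma(p_j)-r_jTq\|\le r_j\qquad(q\in\Theta Q).
\end{equation}

For $a\in V$, let $\sigma^a$ be $\sigma$ with its $j$th entry replaced by $a$. Since $\Omega_a$ is $2L\Z^3$-periodic, we can define
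\[g_a(q)=\frac{F_{\sigma^a}(p_j+r_jq)-F_\sigma(p_j)}{r_j}-Tq\qquad\big(q\in\Theta(Q\cap\Omega_a)\big).\]
The points $(p,\sigma^a)$ and $(p,\sigma)$ are at distance $r_j$, so \eqref{E:aff} gives $\|g_a\|\le B$. Also $g_a'+T\in\mathcal T$ almost everywhere. If $ab\in E$, then $(p,\sigma^a)$ and $(p,\sigma^b)$ are at distance $r_j\ell(ab)$. Hence, on the common domain of $g_a$ and $g_b$,
\begin{equation}\label{E:edge}
\ell(ab)\le\|g_a(q)-g_b(q)\|\le D\ell(ab).
\end{equation}

\emph{Step 2: $g_a$ is almost constant along tubes.} Let $P$ be the nonempty intersection of $Q$ with a tube of color $a$ and direction $i$. The box $\Theta P$ has side $w_l$ in each direction $l\ne i$, and side at least $N$ in direction $i$. Integrating along direction $l$ shows that the mean of $\partial_lg_a$ over $\Theta P$ has norm at most $2B$ divided by the corresponding side.

By \eqref{E:w}, Lemma~\ref{L:lex} applies to $S=g_a'+T$, evaluated at a uniform random point of $\Theta P$. So the mean of $\|\partial_ig_a\|$ over $\Theta P$ is at most $\ep/w_i$. Put $h_a=g_a\circ\Theta$. Then the mean of $\|\partial_ih_a\|$ over $P$ is at most $\ep$.

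\emph{Step 3: choice of one period.} There are $|V|+3|E|<4L$ basic lines. From each take the segment $0\le t\le L-1$, dilate it by $2$, and translate it by $\xi=2L\mu+\zeta$. Here $\mu\in\{0,\dots,N-1\}^3$ and $\zeta\in(0,1)^3$ are independent and uniformly distributed. Each translated segment lies in $Q$ and in a tube of its own color.

Consider a segment of color $a$ and direction $i$, and fix the coordinates $\mu_l$ with $l\ne i$. This fixes the tube. The line carrying the segment is then uniformly distributed among the lines of direction $i$ in the tube. The $N$ values of $\mu_i$ give disjoint segments on this line, whose intersection with $Q$ has length $2LN$. By Step 2, the expected integral of $\|\partial_ih_a\|$ over the segment is at most $2L\ep$. So we can fix $\xi$ such that the sum of these integrals over all the segments is at most $8L^2\ep$.

The segments of color $a$ form a connected set, and $h_a$ is Lipschitz on each of them. Hence $h_a$ oscillates by at most $8L^2\ep$ on this set. Let $u_\ep(a)$ be one of its values there. If $e=ab$ is an edge with $a<b$, then the point $\xi+2(e,1,b)$ lies on a segment of color $a$ and on a segment of color $b$. By \eqref{E:edge},
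\[\ell(ab)-16L^2\ep\le\|u_\ep(a)-u_\ep(b)\|\le D\ell(ab)+16L^2\ep.\]
The maps $u_\ep$ are bounded by $B$. Any cluster point of them as $\ep\to0$ is a $D$-realization of $G$ in $X$.
\end{proof}

The spaces in Corollary~\ref{C:two} are obtained by compactness, and the proof does not bound their cardinality. It therefore leaves the following question open.

\begin{problem}
Suppose that an $N$-point metric space embeds with bounded distortion into $\ell_2$ and into $\ell_\infty^{O(\log N)}$. Must it embed with bounded distortion into every Banach space of dimension $C\log N$, for a suitable constant $C$?
\end{problem}

\end{document}
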